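\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\Ue}{\mathbf{U}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\ze}{\mathbf{z}}
\newcommand{\qe}{\mathbf{q}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\Se}{\mathbf{S}}
\newcommand{\Te}{\mathbf{T}}
\newcommand{\Me}{\mathbf{M}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ml}{\mathcal{M}_\ell}
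\newcommand{\ef}{\mathfrak{e}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Sharp Interface Limit of a Navier-Stokes/Allen-Cahn System\\
for Two Viscous Compressible Fluids with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of a compressible Navier-Stokes/Allen-Cahn system converge to the solution of the classical free boundary problem for two viscous compressible fluids with surface tension. The result holds in bounded domains in two and three dimensions, on every time interval on which the limit flow is smooth. The fluids may have different pressure laws and different viscosities, and the density may jump across the interface. The mobility only has to satisfy $\eps^2\ll m_\eps\ll1$, and the relative entropy is bounded by a multiple of $m_\eps+\eps^2/m_\eps$. The estimate applies to finite energy weak solutions, without pointwise bounds on the density, and to a larger class of dissipative solutions for which we show global existence. The proof extends the treatment of the interface stretching term due to Abels, Fischer, and Moser, and compares the diffuse flow with a density and a velocity that are adapted to the position of the diffuse interface.
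\end{abstract}

\section{Introduction}

The oscillation of a gas bubble and the interaction of a pressure wave with a droplet depend both on capillarity and on the compressibility of the fluids. Such flows are often described by phase-field models, in which the interface has a small thickness $\eps>0$ and need not be tracked. This presupposes that the free boundary problem is recovered as $\eps\to0$. For incompressible fluids this has been proved in recent years. For compressible fluids in more than one space dimension it has, as far as we know, only been supported by formal expansions. In this paper we give a proof, with error estimates.

Let $\Omega\subseteq\R^d$, $d=2,3$, be a bounded smooth domain. We study the system
\begin{subequations}\label{NSAC}
\begin{align}
\partial_t\rho+\Div(\rho\ve)&=0,\label{NSAC1}\\
\partial_t(\rho\ve)+\Div(\rho\ve\otimes\ve)+\nabla p(\rho,\varphi)&=\Div\Se(\varphi,\nabla\ve)+\Div\Te_\eps,\label{NSAC2}\\
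\partial_t\varphi+\ve\cdot\nabla\varphi&=-\tfrac{m_\eps}{\eps}\mu,\label{NSAC3}\\
\mu&=-\eps\Delta\varphi+\tfrac1\eps W'(\varphi)+\partial_\varphi f(\rho,\varphi)\label{NSAC4}
\end{align}
\end{subequations}
in $\Omega\times(0,T_0)$, with $\ve=0$ and the homogeneous Neumann condition for $\varphi$ on $\partial\Omega$. The unknowns are the density $\rho\ge0$, the velocity $\ve$ and the order parameter $\varphi\in[-1,1]$. The constant $m_\eps>0$ is the mobility, and
\[
e_\eps:=\tfrac\eps2|\nabla\varphi|^2+\tfrac1\eps W(\varphi),\qquad \Te_\eps:=e_\eps\Id-\eps\nabla\varphi\otimes\nabla\varphi .
\]
We assume that $W=\frac12g^2$, where $g\in C^\infty([-1,1])$ is even, positive on $(-1,1)$, and has simple zeros at $\pm1$. An example is $W(s)=\frac12(1-s^2)^2$. The surface tension $\sigma$, the interpolation function $\theta$ and the optimal profile $\Theta$ are given by
\[
\sigma:=\int_{-1}^1g,\qquad \theta(s):=\frac1\sigma\int_{-1}^sg,\qquad \Theta'=g(\Theta),\quad\Theta(0)=0 .
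\]
The two fluids have free energy densities $f^\pm\in C^1([0,\infty))\cap C^\infty((0,\infty))$ such that for some $\gamma>1$
\begin{equation}\label{ass_f}
C^{-1}\rho^{\gamma-2}\le (f^\pm)''(\rho)\le C\rho^{\gamma-2},\qquad |(f^\pm)'''(\rho)|\le C\rho^{\gamma-3}\qquad\text{for all }\rho>0 .
\end{equation}
Their pressures and viscous stresses are
\[
p^\pm(\rho)=\rho (f^\pm)'(\rho)-f^\pm(\rho),\qquad
\Se^\pm(\nabla\ve)=\nu^\pm(\nabla\ve+\nabla\ve^\top)+\lambda^\pm(\Div\ve)\Id,
\]
with $\nu^\pm>0$ and $2\nu^\pm+d\lambda^\pm\ge0$. For the mixture we set $f=\theta(\varphi)f^++(1-\theta(\varphi))f^-$, and we define $p$ and $\Se$ in the same way. Condition \eqref{ass_f} includes the laws $p^\pm=a^\pm\rho^\gamma-b^\pm$ with $a^\pm>0$. On a given compact range of positive densities it allows any two smooth pressure laws with positive derivatives.

If $m_\eps\to0$, no mass should cross the interface in the limit. One therefore expects the classical two-phase problem
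\begin{subequations}\label{TP}
\begin{alignat}{2}
\partial_tr^\pm+\Div(r^\pm\ue^\pm)&=0&\qquad&\text{in }\Omega^\pm_t,\label{TP1}\\
r^\pm(\partial_t+\ue^\pm\cdot\nabla)\ue^\pm&=\Div\Sigma^\pm&&\text{in }\Omega_t^\pm,\label{TP2}\\
\jump{\Sigma}\no&=-\sigma H\no&&\text{on }\Gamma_t,\label{TP3}\\
\jump{\ue}=0,\qquad V&=\ue^\pm\cdot\no&&\text{on }\Gamma_t,\label{TP4}\\
\ue^-&=0&&\text{on }\partial\Omega,\label{TP5}
\end{alignat}
\end{subequations}
where $\Sigma^\pm:=\Se^\pm(\nabla\ue^\pm)-p^\pm(r^\pm)\Id$. Here $\Omega_t^+\Subset\Omega$ is open, $\Gamma_t=\partial\Omega_t^+$, and $\Omega_t^-=\Omega\setminus\overline{\Omega_t^+}$. The unit normal $\no$ points into $\Omega_t^+$, $H=-\Div\no$ is the mean curvature, $V$ is the normal velocity, and $\jump{a}:=a^+-a^-$. We call a solution \emph{smooth} on $[0,T_0]$ if $\Gamma_t$ is a smoothly evolving closed hypersurface and $r^\pm>0$, $\ue^\pm$ are smooth on the closures of the two space-time phases. We write $\chi^\pm$ for the indicator functions of the phases and set $\chi:=\chi^+$, $r:=\sum_\pm\chi^\pm r^\pm$, $\ue:=\sum_\pm\chi^\pm\ue^\pm$. For the local well-posedness of such problems we refer to Denisova \cite{Denisova} and, in a layered geometry, to Jang, Tice, and Wang \cite{JTW}.

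Compressible Navier-Stokes/Allen-Cahn systems go back to Blesgen \cite{Blesgen}. For models of this type, weak solutions were constructed by Feireisl, Petzeltov\'a, Rocca, and Schimperna \cite{FPRS} and local strong solutions by Kotschote \cite{Kotschote}. For $f^+=f^-$ and $\Se^+=\Se^-$, system \eqref{NSAC} is the model of Feireisl, Petcu, and Pra\v z\'ak \cite{FPP}, who proved weak-strong uniqueness for fixed $\eps$. The interpolated free energy is the one used by Dreyer, Giesselmann, and Kraus \cite{DGK}. Sharp interface limits in several scalings were derived formally by Witterstein \cite{Witterstein} and in \cite{DGK}. The rigorous results known to us, due to Y.~Chen, X.~Shi and their coauthors, concern one space dimension, where there is no curvature.

Much more is known for incompressible fluids. Asymptotic expansions combined with spectral estimates were used by Abels and Liu \cite{AbelsLiu}, Abels and Fei \cite{AbelsFei}, and Abels, Fei, and Moser \cite{AbelsFeiMoser}. This method has recently been extended to three dimensions \cite{AFLM} and to a mass-conserving system \cite{AbelsMumtaz}. Liu and Tonegawa \cite{LiuTonegawa} describe the planar limit as a Brakke flow. A second method is based on the relative entropy of Fischer, Laux, and Simon \cite{FLS}. Hensel and Liu \cite{HenselLiu} applied it for constant mobility. The work closest to ours is that of Abels, Fischer, and Moser \cite{AFM}. They obtain the classical incompressible two-phase flow with equal densities and viscosities for $m_\eps=m_0\eps^\beta$, $\beta\in(0,2)$.

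Our main result reads as follows. The notion of solution is given in Definition~\ref{def_sol}, and $y$ denotes the signed distance to $\Gamma_t$, positive in $\Omega_t^+$.

\begin{theorem}[\textbf{Convergence}]\label{th_main}
Let $(r^\pm,\ue^\pm,\Gamma)$ be a smooth solution of \eqref{TP} on $[0,T_0]$, and assume that
\[
R_\eps:=m_\eps+\frac{\eps^2}{m_\eps}\to0\qquad\text{as }\eps\to0 .
\]
Let $(\rho_\eps,\ve_\eps,\varphi_\eps)$ be dissipative weak solutions of \eqref{NSAC} with a constant $C_D$ independent of $\eps$. Suppose that the error functional \eqref{def_Etot} of their initial data is $O(R_\eps)$. Then for all small $\eps$ and a.e.\ $t\in(0,T_0)$
\begin{align}
\|(\rho_\eps-r)(t)\|_{L^1(\Omega)}+\|\sqrt{\rho_\eps}(\ve_\eps-\ue)(t)\|_{L^2(\Omega)}+\|(\theta(\varphi_\eps)-\chi)(t)\|_{L^1(\Omega)}&\le CR_\eps^{1/2},\label{conv1}\\
\|\nabla\ve_\eps-\nabla\ue\|_{L^2(\Omega\times(0,T_0))}&\le CR_\eps^{1/4},\label{conv2}
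\end{align}
with $C$ independent of $\eps$ and $t$. The assumption on the initial data is satisfied by
\begin{equation}\label{data}
\rho_{0}=r(\cdot,0),\qquad\ve_0=\ue(\cdot,0),\qquad\varphi_0=\Theta\big(y(\cdot,0)/\eps\big).
\end{equation}
If $\gamma\ge2$, dissipative weak solutions exist on $[0,T_0]$ for all data of finite energy, with $C_D$ independent of $\eps$ and $m_\eps$.
\end{theorem}

The theorem covers $m_\eps=m_0\eps^\beta$ for every $\beta\in(0,2)$. The best bound is obtained for $m_\eps=m_0\eps$. The relative entropy is then $O(\eps)$, and this order is optimal whenever the density jumps, see Remark~\ref{rem_sharp}. We do not claim that the exponents in \eqref{conv1}--\eqref{conv2} are optimal.

Throughout the paper, an identity $\frac{d}{dt}A=B$ means that $B\in L^1(0,T_0)$ and $A(t)=A(0)+\int_0^tB$ for a.e.\ $t$, where $A(0)$ is computed from the initial data. The total energy is
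\[
\mathbb E:=\int_\Omega\tfrac12\rho|\ve|^2+f(\rho,\varphi)+e_\eps\,dx .
\]

\begin{definition}\label{def_sol}
Let $0\le\rho_0\in L^\gamma(\Omega)$, $\rho_0|\ve_0|^2\in L^1(\Omega)$ and $\varphi_0\in H^1(\Omega;[-1,1])$. A \emph{dissipative weak solution} of \eqref{NSAC} with constant $C_D$ consists of functions
\begin{gather*}
0\le\rho\in L^\infty(0,T_0;L^\gamma),\qquad \ve\in L^2(0,T_0;H^1_0),\qquad\rho|\ve|^2\in L^\infty(0,T_0;L^1),\\
\varphi\in L^\infty(0,T_0;H^1)\cap H^1(0,T_0;L^1),\qquad|\varphi|\le1,\qquad\mu\in L^2(0,T_0;L^2)
\end{gather*}
with the following properties.
\begin{enumerate}
\item For $b(\rho)=\rho$, and for every $b\in C^1([0,\infty))$ that is constant near infinity,
\begin{equation}\label{weak_cont}
\frac d{dt}\int_\Omega b(\rho)\phi=\int_\Omega b(\rho)(\partial_t+\ve\cdot\nabla)\phi+\big(b(\rho)-\rho b'(\rho)\big)\phi\Div\ve
\end{equation}
holds for all $\phi\in C^1(\overline\Omega\times[0,T_0])$.
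\item Equation \eqref{NSAC3} holds almost everywhere, and $\varphi(0)=\varphi_0$.
\item For a.e.\ $t$ the energy inequality holds, that is,
\begin{equation}\label{def_D}
\Dc(t):=\mathbb E(0)-\mathbb E(t)-\int_0^t\!\int_\Omega\Se(\varphi,\nabla\ve):\nabla\ve+\frac{m_\eps}\eps\mu^2\ \ge0 .
\end{equation}
\item There are weakly-$*$ measurable families of measures $\mathcal R_t$ (matrix valued) and $\mathcal G_t$ (scalar) with $|\mathcal R_t|(\Omega)+|\mathcal G_t|(\Omega)\le C_D\Dc(t)$ such that
\begin{equation}\label{weak_mom}
\frac d{dt}\int_\Omega\rho\ve\cdot\Ue=\int_\Omega\rho\ve\cdot\partial_t\Ue+(\rho\ve\otimes\ve+p\Id-\Se-\Te_\eps):\nabla\Ue\,dx+\langle\mathcal R_t,\nabla\Ue\rangle
\end{equation}
for all $\Ue\in C^1_c(\Omega\times[0,T_0])^d$, and for a.e.\ $t$ and all $\phi\in C_c^1(\Omega)$
\begin{equation}\label{weak_mu}
\int_\Omega\mu\phi=\int_\Omega\eps\nabla\varphi\cdot\nabla\phi+\Big(\frac1\eps W'(\varphi)+\partial_\varphi f(\rho,\varphi)\Big)\phi\,dx+\langle\mathcal G_t,\phi\rangle .
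\end{equation}
\end{enumerate}
\end{definition}

The usual renormalized finite energy weak solutions are those with $C_D=0$. Defect measures dominated by the energy defect are a standard device for compressible fluids, see \cite{FGSW}.

We now explain the proof and the origin of its ingredients. The central idea comes from \cite{AFM}. The flow stretches the transition layer in the normal direction. In the evolution of the relative entropy this produces the normal strain rate times the defect in the equipartition of energy. That term is linear in the defect, so the relative entropy does not control it. In \cite{AFM} the strain rate is written as the normal derivative of a function $\eta$ that vanishes on a Lipschitz graph close to the diffuse interface. An integration by parts then produces the chemical potential times $\eta\,\partial_n\varphi$. Since $\eta=O(\eps)$ in the layer, the dissipation absorbs this term up to an error $\eps^2/m_\eps$.

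Compressibility causes three further difficulties.

First, the limit density jumps, even for two identical fluids. In that case \eqref{TP3} gives $(2\nu+\lambda)\jump{\Div\ue}=\jump{p(r)}-\sigma H$, while the material derivative of $\jump{\log r}$ is $-\jump{\Div\ue}$. If $\jump r$ vanished on a time interval, the closed surface $\Gamma_t$ would be minimal. The relative entropy of Feireisl, Jin, and Novotn\'y \cite{FJN} with respect to $r$ is therefore linear in the displacement of the interface, whereas the interface functional of \cite{FLS} is quadratic. We instead compare $\rho$ with smooth extensions of both $r^+$ and $r^-$, weighted by the diffuse phase fractions.

Second, $\nabla\ue$ jumps, and in contrast to the incompressible case so does the normal strain rate. We move the kink of $\ue$ onto the diffuse interface by a correction that is mollified tangentially on the scale of the error. This construction follows the one introduced by Fischer and Hensel \cite{FischerHensel} for sharp interfaces between incompressible fluids of different viscosities. Here the mollification also compensates for the missing upper bound on $\rho$.

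Third, $\partial_\varphi f(\rho,\varphi)$ is only integrable, so \eqref{NSAC4} cannot be tested with $\eta\,\partial_n\varphi$. We test it with $\eta\,\partial_n\varphi_*$, where $\varphi_*$ is the optimal profile centred at the graph. This function is bounded uniformly in $\eps$. It needs no cutoff at distance $\eps|\log\eps|$ from the graph, and no logarithm appears in our condition on $m_\eps$.

The paper is organized as follows. Section~\ref{sec_func} introduces the error functionals. In Section~\ref{sec_stab} we state the stability estimate and deduce the convergence. Sections~\ref{sec_rel} and~\ref{sec_bulk} treat the evolution of the functionals, and Section~\ref{sec_proof} completes the proof of stability. Existence of solutions is shown in Section~\ref{sec_ex}.

We drop the index $\eps$ from the solution and write $m=m_\eps$. The $L^p$-norm in space is $\|\cdot\|_p$, and $\nabla\Ue$ is the Jacobian matrix. Constants $C$ may depend on $\Omega$, $T_0$, the constitutive laws, $C_D$ and the smooth solution of \eqref{TP}. They do not depend on $\eps$, $m$, $t$, the weak solution, or the parameter $\ell$ introduced below.

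\section{The Error Functionals and Their Coercivity Properties}\label{sec_func}

We extend $r^\pm>0$ and $\ue^\pm$ smoothly to $\overline\Omega\times[0,T_0]$. Then $\Sigma^\pm$ and all jumps are defined on this set. We abbreviate
\[
c:=c^+:=\theta(\varphi),\qquad c^-:=1-c,\qquad g:=g(\varphi),\qquad
\dot c:=(\partial_t+\ve\cdot\nabla)c=-\frac m{\sigma\eps}\,g\mu .
\]
Note that $c^\pm=|c-\chi|$ in $\Omega_t^\mp$.

Fix $\delta>0$ such that $\{|y|\le3\delta\}$ is a smooth tubular neighbourhood of $\Gamma_t$ inside $\Omega$ for all $t$. There we set $\no:=\nabla y$ and $\nabla_\tau:=(\Id-\no\otimes\no)\nabla$. Let $\Phi_t\colon\Gamma_0\to\Gamma_t$ be the flow of $\ue$. On $\Gamma_t(2\delta):=\{|y|<2\delta\}$ we use the coordinates
\[
x=\Phi_t(s)+y\,\no(\Phi_t(s),t),\qquad (s,y)\in\Gamma_0\times(-2\delta,2\delta).
\]
The measures $dx$ and $dy\,ds$ are comparable, and so are $|\nabla_\tau\phi|$ and $|\nabla_s\phi|$. Integrals with respect to $y$ are over $(-2\delta,2\delta)$ unless limits are shown. The time derivative at fixed $(s,y)$ has the form
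\begin{equation}\label{dt_circ}
\partial_t^\circ=\partial_t+\ue_\Gamma\cdot\nabla,\qquad\text{where }\ue_\Gamma\text{ is smooth and }|\ue-\ue_\Gamma|\le C|y| .
\end{equation}
For $\ze\in H^1(\Omega)$ let $\ze^*(s):=(\int|\ze|^2+|\nabla\ze|^2\,dy)^{1/2}$. Then
\begin{equation}\label{zstar}
\sup_y|\ze(s,y)|\le C\ze^*(s)\quad\text{for a.e.\ }s,\qquad\|\ze^*\|_{L^2(\Gamma_0)}\le C\|\ze\|_{H^1(\Omega)} .
\end{equation}

\subsection{Relative Entropy and Bulk Error}

Choose $\zeta\in C_c^\infty((-\delta,\delta);[0,1])$ with $\zeta(0)=1$ and $1-\zeta(y)\ge y^2/C$ for $|y|\le\delta$. In particular $|\zeta'(y)|\le C|y|$. We set
\[
\xi:=\zeta(y)\no,\qquad\qe:=\eps\nabla\varphi-g\xi,\qquad\text{and on }\Gamma_t(2\delta)\quad\qe_0:=\eps\nabla\varphi-g\no .
\]
Then $\Div\xi=-H$ on $\Gamma_t$. The density of the interface functional of \cite{FLS} is
\begin{equation}\label{def_ef}
\ef:=e_\eps-\sigma\xi\cdot\nabla c=\frac1{2\eps}\Big(|\qe|^2+(1-\zeta^2)g^2\Big).
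\end{equation}
Let $f^\pm(\rho|r):=f^\pm(\rho)-f^\pm(r)-(f^\pm)'(r)(\rho-r)$. Let $\vartheta=\vartheta(y)$ be smooth, odd and nondecreasing, with $\vartheta(y)=y$ for $|y|\le\delta/2$ and $\vartheta'(y)=0$ for $|y|\ge\delta$. We define
\begin{align}
E&:=\int_\Omega\frac12\rho|\ve-\ue|^2+\sum_\pm c^\pm f^\pm(\rho|r^\pm)+\ef\,dx+\Dc,\notag\\
E_{\rm bulk}&:=\int_\Omega(\chi-c)\vartheta\,dx=\int_\Omega|c-\chi||\vartheta|\,dx,\notag\\
\Ec&:=E+E_{\rm bulk},\label{def_Etot}
\end{align}
where $\Dc(0):=0$. We also need the following integrals along normal lines:
\[
F(s):=\int\ef\,dy,\qquad A(s):=\int|c-\chi|\,dy,\qquad\Lambda(s):=A(s)+\int|\nabla_\tau c|+|y||\nabla c|\,dy .
\]

Since $\gamma>1$, we can fix $K\ge1+2\max r^++2\max r^-$ such that
\begin{equation}\label{choice_K}
|(f^\pm)'(r^\pm)|\,\rho\le\tfrac12f^\pm(\rho|r^\pm)\qquad\text{for }\rho\ge K .
\end{equation}
From now on $b$ is a fixed smooth function with $0\le b(\rho)\le\rho$, which equals $\rho$ on $[0,K]$ and is constant near infinity. We write $\hat\rho:=b(\rho)$ and
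\[
\pi^\pm:=p^\pm(\rho)-p^\pm(r^\pm)-(p^\pm)'(r^\pm)(\hat\rho-r^\pm).
\]

\begin{lemma}[\textbf{Coercivity}]\label{lem_coerc}
For a.e.\ $t$ the density satisfies
\begin{equation}\label{co_rho}
\sum_\pm\int_\Omega c^\pm\big(|\hat\rho-r^\pm|^2+|\pi^\pm|\big)+\int_{\{\rho>K\}}\rho^\gamma\le C\sum_\pm\int_\Omega c^\pm f^\pm(\rho|r^\pm).
\end{equation}
The order parameter satisfies the pointwise bounds
\begin{equation}\label{co_pt}
y^2e_\eps\le C\ef,\qquad|\qe_0|^2\le4\eps\ef,\qquad\sigma|\nabla c|\le e_\eps,\qquad C^{-1}g^2\le c^+c^-\le Cg^2 .
\end{equation}
Along normal lines we have
\begin{equation}\label{co_line}
\int e_\eps\,dy\le C+F,\qquad\Lambda\le A+C(\sqrt F+F),\qquad\|F\|_{1}+\|A\|_{2}^2\le C\Ec .
\end{equation}
Finally, for all $\ze\in H^1(\Omega)$,
\begin{gather}
\|g\|_2^2\le C\eps(1+\Ec),\qquad\int_\Omega|y||c-\chi|+\|c-\chi\|_1^2\le C\Ec,\label{co_glob}\\
\int_\Omega|c-\chi|\big(|\ze|+|y||\nabla\ze|\big)\le C\sqrt{\Ec}\,\|\ze\|_{H^1}.\label{co_z}
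\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ass_f}, $f^\pm(\rho|r^\pm)$ is comparable to $|\rho-r^\pm|^2$ for $\rho\le K$ and to $\rho^\gamma$ for $\rho\ge K$. The same quantities bound $|\pi^\pm|$. Since $c^++c^-=1$, this gives \eqref{co_rho}.

The first two bounds in \eqref{co_pt} follow from \eqref{def_ef}, because $y^2\le C(1-\zeta^2)$ on $\Omega$ and $\qe_0=\qe-(1-\zeta)g\no$. The third is Young's inequality. The fourth holds because the zeros of $g$ are simple.

Integration by parts gives $\int e_\eps\,dy=F-\sigma\int\zeta'c\,dy\le F+C$. Since $\eps\nabla_\tau\varphi$ is the tangential part of $\qe$, we have $|\nabla_\tau c|+|y||\nabla c|\le C\sqrt{\ef\,e_\eps}$. The bound for $\Lambda$ now follows from the Cauchy-Schwarz inequality. Every measurable $\phi\colon\R\to[0,1]$ satisfies $(\int\phi\,dy)^2\le4\int|y|\phi\,dy$. Hence
\begin{equation}\label{A_bulk}
\|A\|_2^2\le CE_{\rm bulk},
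\end{equation}
and \eqref{co_line} is proved.

Outside $\Gamma_t(2\delta)$ we have $e_\eps=\ef$, so $\|g\|_2^2\le2\eps\int e_\eps\le C\eps(1+\Ec)$. Moreover, $|y|\le C|\vartheta|$ on $\Omega$. The left-hand side of \eqref{co_z} is at most $C\|A\|_2\|\ze^*\|_2+C\|y(c-\chi)\|_2\|\ze\|_{H^1}$, which proves \eqref{co_z}. The choice $\ze=1$ gives the remaining part of \eqref{co_glob}.
\end{proof}

\subsection{The Adapted Velocity Field}\label{sec_adapted}

Let $\ell\in(0,\ell_*]$, where $\ell_*\le1$ is so small that the sets $B_\ell(s):=\{s'\in\Gamma_0:|s-s'|<\ell\}$ are uniformly bi-Lipschitz equivalent to balls of radius $\ell$ in $\R^{d-1}$. Let $\Ml\phi(s)$ be the mean value of $|\phi|$ over $B_\ell(s)$. For functions on $\Gamma_0$ or $\Omega$ we use the norm
\[
\|\phi\|_{(\ell)}:=\|\phi\|_2+\ell\|\phi\|_\infty .
\]
Because $d-1\le2$, H\"older's inequality and Fubini's theorem give
\begin{equation}\label{M_est}
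\|\Ml\phi\|_{(\ell)}\le\big\|(\Ml\phi^2)^{1/2}\big\|_{(\ell)}\le C\|\phi\|_2,\qquad\|\Ml\phi\|_{(\ell)}\le C\ell^{-1}\|\phi\|_1 .
\end{equation}
For the same reason the Sobolev-Poincar\'e inequality holds in the form
\begin{equation}\label{SP}
\Big(\ell^{1-d}\int_{B_\ell(s)}|\phi-\bar\phi|^2\Big)^{1/2}\le C\ell\,\Ml(\nabla_s\phi)(s),
\end{equation}
where $\bar\phi$ is the mean of $\phi$ over $B_\ell(s)$.

Fix $0\le J_0\in C_c^\infty((-1,1))$ with $J_0=1$ near $0$, and define
\[
\Jc\phi(s):=\int_{\Gamma_0}J(s,s')\phi(s')\,ds',\qquad J(s,s'):=\frac{J_0(|s-s'|/\ell)}{\int_{\Gamma_0}J_0(|s-s''|/\ell)\,ds''}.
\]
Then $\Jc1=1$, $0\le J\le C\ell^{1-d}$ and $|\nabla_sJ|+|\nabla_{s'}J|\le C\ell^{-d}$. As for any mollifier, Poincar\'e's inequality gives
\begin{equation}\label{J_est}
|\Jc\phi|\le C\Ml\phi,\qquad|\nabla_s\Jc\phi|\le C\Ml(\nabla_s\phi),\qquad\|\Jc\phi-\phi\|_1\le C\ell\|\nabla_s\phi\|_1 .
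\end{equation}
On functions of $(s,y)$ the operators $\Jc$ and $\Ml$ act in $s$ only. In particular $\Jc\chi=\chi$.

Let $\mathbf j:=\zeta(y)\jump{\nabla\ue}\no$. Since $\jump\ue=0$ on $\Gamma_t$, the tangential derivatives of $\ue$ do not jump. Hence
\begin{equation}\label{jump_grad}
\big|\jump{\nabla\ue}-\mathbf j\otimes\no\big|\le C|y|\qquad\text{in }\Omega .
\end{equation}
We define the adapted velocity $\Ue$ and the velocity error $\ze$ by
\[
k(s,y,t):=\int_{-2\delta}^y\Jc(c-\chi)(s,y',t)\,dy',\qquad\we:=k\,\mathbf j,\qquad\Ue:=\ue+\we,\qquad\ze:=\ve-\Ue .
\]
The field $\we$ is supported in $\{|y|\le\delta\}$. The adapted functionals are
\[
E_\ell:=\int_\Omega\frac12\rho|\ze|^2+\sum_\pm c^\pm\Big(f^\pm(\rho)-(f^\pm)'(r^\pm)\hat\rho+p^\pm(r^\pm)\Big)+\ef\,dx+\Dc,\qquad\Ec_\ell:=E_\ell+E_{\rm bulk}.
\]

\begin{lemma}\label{lem_equiv}
There is $C_1\ge1$, independent of $\ell$, such that $C_1^{-1}\Ec\le\Ec_\ell\le C_1\Ec$ for $t=0$ and for a.e.\ $t$.
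\end{lemma}

\begin{proof}
The bracket in $E_\ell$ equals $f^\pm(\rho|r^\pm)+(f^\pm)'(r^\pm)(\rho-\hat\rho)$. By \eqref{choice_K} it lies between $\frac12$ and $\frac32$ times $f^\pm(\rho|r^\pm)$. Moreover, $|\we|\le C\Ml A\le C$. Hence \eqref{M_est}, \eqref{A_bulk} and \eqref{co_rho} yield
\[
\int_\Omega\rho|\we|^2\le K\|\we\|_2^2+C\int_{\{\rho>K\}}\rho\le CE_{\rm bulk}+C\sum_\pm\int_\Omega c^\pm f^\pm(\rho|r^\pm).
\]
The right-hand side is at most $C\min\{\Ec,\Ec_\ell\}$, and the claim follows.
\end{proof}

\section{Stability Estimate and Proof of Convergence}\label{sec_stab}

\begin{theorem}[\textbf{Stability Estimate}]\label{th_stab}
Let a smooth solution of \eqref{TP} on $[0,T_0]$ and a constant $C_D\ge0$ be given. There are $R_*,C>0$ with the following property. If $\eps,m>0$ and $(\rho,\ve,\varphi)$ is a dissipative weak solution of \eqref{NSAC} with constant $C_D$ such that
\[
R:=\Ec(0)+m+\frac{\eps^2}m\le R_*,
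\]
then
\begin{equation}\label{stab}
\operatorname*{ess\,sup}_{t\in(0,T_0)}\Ec(t)+\int_0^{T_0}\!\int_\Omega\sum_\pm c^\pm|\nabla\ve-\nabla\ue^\pm|^2+\frac m\eps\mu^2\,dx\,dt\le CR .
\end{equation}
\end{theorem}

This theorem is proved in Section~\ref{sec_proof}.

\begin{proof}[Proof of Theorem~\ref{th_main}]
We have the pointwise bounds
\begin{align*}
|\rho-r|&\le\sum_\pm c^\pm|\hat\rho-r^\pm|+\rho\,1_{\{\rho>K\}}+C|c-\chi|,\\
|\nabla\ve-\nabla\ue|^2&\le2\sum_\pm c^\pm|\nabla\ve-\nabla\ue^\pm|^2+C|c-\chi| .
\end{align*}
Thus \eqref{conv1} and \eqref{conv2} follow from \eqref{stab}, \eqref{co_rho} and \eqref{co_glob}. For the data \eqref{data} we have $\ef=\eps^{-1}(1-\zeta)g^2\le C\eps^{-1}y^2g^2$ and $g+|c-\chi|\le Ce^{-|y|/(C\eps)}$. Moreover, $\sum_\pm c^\pm f^\pm(\rho_0|r^\pm)\le C|c-\chi|$. Hence $\Ec(0)\le C\eps\le CR_\eps$. The existence statement is Theorem~\ref{th_ex}.
\end{proof}

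\begin{remark}\label{rem_sharp}
For $m=m_0\eps$ the bound $\Ec\le C\eps$ is optimal when the density jumps. Indeed, \eqref{co_rho} and \eqref{co_pt} give $\int g^2\zeta^2\jump r^2\le C\Ec$. From $\eps^{-1}g^2\zeta^2=\sigma\xi\cdot\nabla c-\eps^{-1}g\,\xi\cdot\qe$, an integration by parts and \eqref{co_glob} we obtain, if $\Ec\le1$,
\[
C\,\frac{\Ec(t)}\eps\ge\sigma\int_{\Gamma_t}\jump r^2\,d\mathcal H^{d-1}-C\sqrt{\Ec(t)} .
\]
\end{remark}

\begin{remark}
Apart from the energy inequality, the proof uses \eqref{NSAC3} only through $|\dot c|\le C\frac m\eps g|\mu|$. Hence Theorem~\ref{th_stab} remains true if $m$ is multiplied, in \eqref{NSAC3} and \eqref{def_D}, by a measurable function with values in a fixed compact subset of $(0,\infty)$. This includes a factor $\rho$ in front of the material derivative, as in \cite{DGK}, provided that the factor is truncated at small and large densities. The untruncated factor is not covered if the density approaches $0$ or $\infty$.
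\end{remark}

\section{Estimate of the Relative Entropy}\label{sec_rel}

\subsection{Relative Entropy Identity}

We introduce
\begin{gather*}
\mathbf a^\pm:=\frac{\Div\Sigma^\pm}{r^\pm},\qquad Q^\pm:=\partial_tr^\pm+\Div(r^\pm\Ue),\qquad\Me:=\jump\Sigma-\sigma(\Div\xi)\Id,\\
D_t:=\partial_t+\Ue\cdot\nabla,\qquad\omega:=D_ty=\partial_ty+\Ue\cdot\no\quad\text{on }\Gamma_t(2\delta).
\end{gather*}
The Young-Laplace law \eqref{TP3} states that $\Me\no=0$ on $\Gamma_t$.

\begin{lemma}[\textbf{Relative Entropy Identity}]\label{lem_id}
For every $\ell\in(0,\ell_*]$ we have
\begin{equation}\label{id}
\frac d{dt}E_\ell=-\int_\Omega\Big(\Se(\varphi,\nabla\ze):\nabla\ze+\frac m\eps\mu^2\Big)+I_0+I_1+\dots+I_6,
\end{equation}
where $|I_0|\le C\Dc\|\nabla\Ue\|_\infty$ and
\begin{align*}
I_1&=-\int_\Omega\rho\ze\cdot(\nabla\Ue)\ze-\int_\Omega\rho\ze\cdot\Big(D_t\Ue-\sum_\pm c^\pm\mathbf a^\pm\Big)-\sum_\pm\int_\Omega c^\pm(\rho-r^\pm)\mathbf a^\pm\cdot\ze,\\
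I_2&=-\sum_\pm\int_\Omega c^\pm\Big(\pi^\pm\Div\Ue+(f^\pm)''(r^\pm)(\hat\rho-r^\pm)(Q^\pm+\ze\cdot\nabla r^\pm)\\
&\hspace{7cm}+(f^\pm)'(r^\pm)\big(\hat\rho-\rho b'(\rho)\big)\Div\ve\Big),\\
I_3&=-\sum_\pm\int_\Omega c^\pm\Se^\pm(\nabla\Ue-\nabla\ue^\pm):\nabla\ze+\int_\Omega\ze\cdot\Me\nabla c,\\
I_4&=\int_\Omega\dot c\,\big(\sigma\Div\xi+\jump{p(r)}-\hat\rho\jump{f'(r)}\big),\\
I_5&=\int_\Omega\ef\Div\Ue-\frac1\eps\qe\cdot(\nabla\Ue)\qe-\frac1\eps g^2\zeta\zeta'\omega\,dx,\\
I_6&=-\frac1\eps\int_\Omega g\,\qe\cdot\nabla(\zeta\omega).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: Test functions.} For fixed $\ell$ the kernel $J$ is smooth, and $c$ belongs to $L^\infty(0,T_0;H^1)\cap H^1(0,T_0;L^1)$. Hence $\Ue\in L^\infty(0,T_0;W^{1,\infty})$ and $\partial_t\Ue\in L^2(0,T_0;L^\infty)$. Also $\Ue=0$ on $\partial\Omega$. By cutting off near $\partial\Omega$ and mollifying in $x$ we obtain fields $\Ue_j$ that converge a.e.\ to $\Ue$ together with their first derivatives. They satisfy $\|\nabla\Ue_j(t)\|_\infty\le C\|\nabla\Ue(t)\|_\infty$ and $\|\partial_t\Ue_j(t)\|_\infty\le\|\partial_t\Ue(t)\|_\infty$. A further mollification in time shows that each $\Ue_j$ is admissible in \eqref{weak_mom}. By dominated convergence \eqref{weak_mom} holds for $\Ue$, with the last term replaced by a weak-$*$ limit point $-I_0$ of $\langle\mathcal R_t,\nabla\Ue_j\rangle$ in $L^\infty(0,T_0)$. This function satisfies the stated bound. By approximation we may also use $\frac12|\Ue|^2$ in the continuity equation, and $c^\pm(f^\pm)'(r^\pm)$ in \eqref{weak_cont} for our bounded $b$.

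\emph{Step 2: Differentiation.} We have
\[
E_\ell=(\mathbb E+\Dc)+\int_\Omega\Big(\frac12\rho|\Ue|^2-\rho\ve\cdot\Ue\Big)+\sum_\pm\int_\Omega c^\pm\big(p^\pm(r^\pm)-(f^\pm)'(r^\pm)\hat\rho\big)+\sigma\int_\Omega c\Div\xi .
\]
By \eqref{def_D} and Step~1, the derivative of the first two terms is
\begin{equation}\label{d1}
I_0-\int_\Omega\Big(\Se(\varphi,\nabla\ve):\nabla\ze+\frac m\eps\mu^2+\rho\ze\cdot\big(D_t\Ue+(\nabla\Ue)\ze\big)+p(\rho,\varphi)\Div\Ue-\Te_\eps:\nabla\Ue\Big).
\end{equation}
For each phase we use $p'(r)=rf''(r)$ and $(\partial_t+\ve\cdot\nabla)r=-r\Div\Ue+Q+\ze\cdot\nabla r$. Here and in the next formula we omit the index $\pm$ on $f,p,r,Q$. With $\dot c^\pm=\pm\dot c$ this gives
\begin{equation}\label{d2}
\begin{split}
\frac d{dt}\int_\Omega c^\pm\big(p(r)-f'(r)\hat\rho\big)
={}&\int_\Omega\dot c^\pm\big(p(r)-f'(r)\hat\rho\big)+c^\pm\big(p(r)\Div\ve+p'(r)(\hat\rho-r)\Div\Ue\big)\\
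&-\int_\Omega c^\pm\Big(f''(r)(\hat\rho-r)(Q+\ze\cdot\nabla r)+f'(r)\big(\hat\rho-\rho b'(\rho)\big)\Div\ve\Big).
\end{split}
\end{equation}
Finally,
\begin{equation}\label{d3}
\frac d{dt}\,\sigma\!\int_\Omega c\Div\xi=\sigma\int_\Omega(\dot c-\ze\cdot\nabla c)\Div\xi-\sigma\int_\Omega\nabla c\cdot(\partial_t\xi+\Ue\Div\xi).
\end{equation}
We add \eqref{d1}--\eqref{d3} and insert $\Div\ve=\Div\Ue+\Div\ze$ in the term with $p(r)$. We also insert
\[
\Se(\varphi,\nabla\ve)=\Se(\varphi,\nabla\ze)+\sum_\pm c^\pm\Se^\pm(\nabla\Ue-\nabla\ue^\pm)+\sum_\pm c^\pm\Se^\pm(\nabla\ue^\pm).
\]
The terms containing $\Se^\pm(\nabla\ue^\pm):\nabla\ze$ and $p^\pm(r^\pm)\Div\ze$ combine to
\[
-\sum_\pm\int_\Omega c^\pm\Sigma^\pm:\nabla\ze=\sum_\pm\int_\Omega c^\pm r^\pm\mathbf a^\pm\cdot\ze+\int_\Omega\ze\cdot\jump\Sigma\nabla c .
\]
This yields \eqref{id} with $I_5+I_6$ replaced by
\[
I:=\int_\Omega\Te_\eps:\nabla\Ue-\sigma\nabla c\cdot(\partial_t\xi+\Ue\Div\xi)\,dx .
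\]

\emph{Step 3: The capillary terms.} The field $\Ue\Div\xi+(\xi\cdot\nabla)\Ue-\xi\Div\Ue-(\Ue\cdot\nabla)\xi$ is the divergence of a compactly supported skew-symmetric matrix field. It is therefore orthogonal to $\nabla c$. Using $\sigma\nabla c=g\nabla\varphi$ and then $\eps\nabla\varphi=g\xi+\qe$, we find
\begin{align*}
I&=\int_\Omega\ef\Div\Ue-\nabla\varphi\cdot(\nabla\Ue)\qe-g\nabla\varphi\cdot D_t\xi\,dx\\
&=\int_\Omega\ef\Div\Ue-\frac1\eps\qe\cdot(\nabla\Ue)\qe-\frac{g^2}\eps\xi\cdot D_t\xi-\frac g\eps\qe\cdot\big(D_t\xi+(\nabla\Ue)^\top\xi\big)\,dx .
\end{align*}
Now $\xi\cdot D_t\xi=\frac12D_t\zeta^2=\zeta\zeta'\omega$. Since $\xi$ is the gradient of $\int_0^y\zeta$, we have $D_t\xi+(\nabla\Ue)^\top\xi=\nabla(\zeta\omega)$. Hence $I=I_5+I_6$.
\end{proof}

The term $I_6$ is the stretching term. In the rest of this section we fix a time, outside a null set, and assume that
\begin{equation}\label{apriori}
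\Ec_\ell(t)\le\ell^2\qquad\text{and}\qquad m+\frac{\eps^2}m\le\ell^2 .
\end{equation}
Then $\Ec(t)\le C_1\ell^2$ and $\eps\le\ell^2$. We measure the dissipation by
\[
\Nc:=\Big(\|\nabla\ze\|_2^2+\frac m\eps\|\mu\|_2^2\Big)^{1/2}.
\]
Poincar\'e's inequality gives $\|\ze\|_{H^1}\le C\Nc$. We set $\kappa:=\Ml\Lambda$. By \eqref{co_line} and \eqref{M_est},
\begin{equation}\label{kappa}
\|\kappa\|_{(\ell)}\le C\big(\|A+\sqrt F\|_2+\ell^{-1}\|F\|_1\big)\le C\ell .
\end{equation}
In particular $\kappa\le C$. Since $0\le c\le1$, \eqref{J_est} and \eqref{co_line} also give
\begin{equation}\label{c_moll}
\int_{\Gamma_t(2\delta)}|\Jc c-c|^2\le\int_{\Gamma_t(2\delta)}|\Jc c-c|\le C\ell\|\Lambda\|_1\le C\ell^2 .
\end{equation}

\subsection{Estimates for the Adapted Velocity Field}

\begin{lemma}\label{lem_U}
Assume \eqref{apriori}. Then $\|\nabla\Ue\|_\infty\le C$, and
\begin{gather}
|\partial_y\omega|\le C,\qquad|\omega|+|\nabla_s\omega|\le C(|y|+\kappa),\label{omega}\\
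\sum_\pm\int_\Omega c^\pm\big(|\nabla\Ue-\nabla\ue^\pm|^2+|Q^\pm|^2\big)\le C\ell^2,\label{U_grad}\\
\Big\|D_t\Ue-\sum_\pm\chi^\pm\mathbf a^\pm\Big\|_{(\ell)}\le C(\ell+\Nc).\label{U_time}
\end{gather}
For every $y$ the function $\omega(\cdot,y)$ is $C^1$, and the second bound in \eqref{omega} holds at every point.
\end{lemma}

\begin{proof}
\emph{Step 1: Spatial derivatives.} By \eqref{J_est} we have
\begin{equation}\label{k_est}
|k|+|\nabla_sk|\le C\kappa,\qquad\partial_yk=\Jc c-\chi\in[-1,1].
\end{equation}
This bounds $\nabla\Ue$. The function $\partial_ty+\ue\cdot\no$ is smooth up to $\Gamma_t$ from both sides and vanishes there by \eqref{TP4}. Since $\omega$ differs from it by $k\,\mathbf j\cdot\no$, we obtain \eqref{omega}.

We have $\sum_\pm c^\pm\nabla\ue^\pm-\nabla\ue=(c-\chi)\jump{\nabla\ue}$. Thus \eqref{jump_grad} and \eqref{k_est} imply
\[
\Big|\nabla\Ue-\sum_\pm c^\pm\nabla\ue^\pm\Big|\le C|y||c-\chi|+C\big(\kappa+|\Jc c-c|\big)1_{\Gamma_t(2\delta)} .
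\]
The right-hand side has $L^2$-norm at most $C\ell$. Moreover,
\[
\sum_\pm c^\pm|\nabla\Ue-\nabla\ue^\pm|^2=\Big|\nabla\Ue-\sum_\pm c^\pm\nabla\ue^\pm\Big|^2+c^+c^-|\jump{\nabla\ue}|^2,
\]
and $\int c^+c^-\le C\eps$. This proves the first part of \eqref{U_grad}. Both $\ue-\ue^\pm$ and $\partial_tr^\pm+\Div(r^\pm\ue^\pm)$ are Lipschitz continuous and vanish in $\Omega_t^\pm$. Hence
\[
|Q^\pm|\le C\big(|y|\chi^\mp+|\we|+|\nabla\Ue-\nabla\ue^\pm|\big).
\]
Since $c^\pm\chi^\mp\le|c-\chi|$, the second part of \eqref{U_grad} follows.

\emph{Step 2: The time derivative of $k$.} We claim that
\begin{equation}\label{k_time}
\big\|\sup_y|\partial_t^\circ k|\big\|_{(\ell)}\le C(\ell+\Nc).
\end{equation}
In the coordinates $(s,y)$ the function $\chi$ does not depend on time. Hence
\[
\partial_t^\circ k=\int_{-2\delta}^y\Jc\Big(\dot c-(\Ue-\ue_\Gamma)\cdot\nabla c-(\ze\cdot\no)\partial_yc-\tilde\ze\cdot\nabla_sc\Big)\,dy' .
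\]
Here $\tilde\ze\in T_s\Gamma_0$ depends linearly on $\ze$ with smooth coefficients. We estimate the four contributions in turn.

Let $\mu^*:=(\int\mu^2dy)^{1/2}$. By \eqref{co_line} we have $\int|\dot c|\,dy\le Cm\eps^{-1/2}\mu^*(1+\sqrt F)$. We apply the first bound in \eqref{M_est} to $\mu^*$ and the second one to $\mu^*\sqrt F$. The first contribution is therefore at most $Cm\eps^{-1/2}\|\mu\|_2\le C\Nc$.

Next, $|\Ue-\ue_\Gamma|\le C(|y|+\kappa)$ by \eqref{dt_circ}. Since $\kappa\le C$,
\[
\int|(\Ue-\ue_\Gamma)\cdot\nabla c|\,dy\le C\Lambda+C\kappa(1+F)\le C(\Lambda+\kappa+F).
\]
By \eqref{M_est} and \eqref{kappa} the second contribution is at most $C\ell$.

An integration by parts in $y$ and \eqref{zstar} give $|\int_{-2\delta}^y(\ze\cdot\no)\partial_yc\,dy'|\le C\ze^*$. So the third contribution is at most $C\Nc$.

For the last one fix $(s,y)$, and let $\bar c$ be the mean of $c(\cdot,y)$ over $B_\ell(s)$. We integrate by parts on $\Gamma_0$ and use $|c-\bar c|\le1$ and \eqref{SP}:
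\begin{align*}
|\Jc(\tilde\ze\cdot\nabla_sc)|
&=\Big|\int_{B_\ell(s)}(c-\bar c)\big(J\Div_{s'}\tilde\ze+\nabla_{s'}J\cdot\tilde\ze\big)\,ds'\Big|\\
&\le C\Ml(|\ze|+|\nabla\ze|)+C\big(\Ml(\ze^*)^2\big)^{1/2}\Ml(\nabla_sc).
\end{align*}
The integral of the right-hand side over $y$ is at most $C(1+\kappa)(\Ml(\ze^*)^2)^{1/2}$. By \eqref{M_est} this contributes at most $C\Nc$. This proves \eqref{k_time}.

\emph{Step 3: Proof of \eqref{U_time}.} By \eqref{TP2} we have $D_t\Ue-\sum_\pm\chi^\pm\mathbf a^\pm=(\we\cdot\nabla)\ue+D_t\we$. We write $D_t=\partial_t^\circ+(\Ue-\ue_\Gamma)\cdot\nabla$. Then \eqref{k_est} bounds this expression by
\[
C\big(|\partial_t^\circ k|+\kappa+|y||\Jc(c-\chi)|\big)1_{\Gamma_t(2\delta)} .
\]
The last summand is bounded, and its $L^2$-norm is at most $C\|y(c-\chi)\|_2\le C\ell$. Together with \eqref{k_time} and \eqref{kappa} this gives \eqref{U_time}.
\end{proof}

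The tangential part of the stress jump does not vanish. It is controlled by the next lemma.

\begin{lemma}\label{lem_M}
Assume \eqref{apriori}. Then $|\int_\Omega\ze\cdot\Me\nabla c|\le C\ell\Nc$.
\end{lemma}

\begin{proof}
Let $\Me_\tau:=\zeta\Me(\Id-\no\otimes\no)$ and $\Me_0:=\Me-\Me_\tau$. Since $\Me\no=0$ on $\Gamma_t$, the smooth field $\Me_0$ vanishes on $\Gamma_t$. Hence $\int\chi\Div(\Me_0^\top\ze)=0$, and
\[
\int_\Omega\ze\cdot\Me\nabla c=-\int_\Omega(c-\chi)\Div(\Me_0^\top\ze)-\int_{\Gamma_t(2\delta)}(c-\Jc c)\Div(\Me_\tau^\top\ze)+\int_{\Gamma_t(2\delta)}\ze\cdot\Me_\tau\nabla_\tau\Jc c .
\]
The first term is bounded by means of \eqref{co_z}, because $|\Me_0|\le C|y|$. The second is bounded by means of \eqref{c_moll}. By \eqref{J_est} the third is at most $C\int_{\Gamma_0}\ze^*\kappa\le C\ell\Nc$.
\end{proof}

\subsection{Approximation of the Diffuse Interface by a Graph}

The following lemma plays the role of \cite[Sections~4.3 and~4.4]{AFM}. We define the height by an integral of $c$ instead of a level set, and we compare $\varphi$ with the optimal profile.

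\begin{lemma}\label{lem_graph}
Assume \eqref{apriori}. There are a measurable set $\mathcal B\subseteq\Gamma_0$ and a Lipschitz function $h\colon\Gamma_0\to[-\delta/4,\delta/4]$ with
\begin{equation}\label{h_est}
\|\nabla_sh\|_\infty\le C,\qquad\mathcal H^{d-1}(\mathcal B)+\|h\|_{H^1(\Gamma_0)}^2\le C\ell^2,
\end{equation}
such that $\varphi_*(s,y):=\Theta((y-h(s))/\eps)$ satisfies
\begin{equation}\label{profile}
\int_{\Gamma_0\setminus\mathcal B}\int|\varphi-\varphi_*|^2\,dy\,ds\le C\eps\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The graph.} The function $h_0(s):=\int(\chi-c)\,dy$ belongs to $H^1(\Gamma_0)$. It satisfies $|h_0|\le A$ and $|\nabla_sh_0|\le C(\sqrt F+F)$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator on $\Gamma_0$, let $F_0:=\int_{-1/2}^0g$, and set
\[
\mathcal B:=\{\mathcal MF>F_0\}\cup\{A\ge\delta/4\}.
\]
We add to $\mathcal B$ the null sets that occur below. The weak $L^1$-estimate for $\mathcal M$ and Chebyshev's inequality give $\mathcal H^{d-1}(\mathcal B)\le C\ell^2$. Outside $\mathcal B$ we have $F\le F_0$ and $\mathcal M|\nabla_sh_0|\le C$.

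We use the standard inequality behind Lipschitz truncation, cf.\ \cite[Section~6.6.3]{EG}: for $s,s'$ outside a null set and in the same component of $\Gamma_0$,
\[
|h_0(s)-h_0(s')|\le C|s-s'|\big(\mathcal M|\nabla_sh_0|(s)+\mathcal M|\nabla_sh_0|(s')\big).
\]
Thus $h_0$ is Lipschitz continuous on $\Gamma_0\setminus\mathcal B$ with a uniform constant. Let $h$ be an extension with the same constant and with values in $[-\delta/4,\delta/4]$. Almost everywhere outside $\mathcal B$ we have $|h|^2+|\nabla_sh|^2\le A^2+CF$. This proves \eqref{h_est}.

\emph{Step 2: The profile.} Fix $s\notin\mathcal B$. Then $\varphi(s,\cdot)$ is an $H^1$-function, and it has a zero $y_*\in[-\delta/2,\delta/2]$. Otherwise $|c-\chi|\ge\frac12$ on an interval of length $\delta/2$, which contradicts $A(s)<\delta/4$. Let $\alpha(Y):=\varphi(s,y_*+\eps Y)$, defined on an interval $Z\supseteq(-\delta/\eps,\delta/\eps)$. By \eqref{co_pt},
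\[
\alpha'=g(\alpha)+\beta,\qquad\beta:=\qe_0\cdot\no,\qquad\|\beta\|_{L^2(Z)}^2\le4F(s).
\]
We have $\sigma(\theta(\alpha))'=g(\alpha)^2+g(\alpha)\beta\ge-\beta^2/4$ and $F(s)\le F_0$. Hence $\alpha\ge-\frac12$ for $Y\ge0$.

The difference $\varsigma:=\alpha-\Theta$ solves
\[
\varsigma'=G(\alpha,\Theta)\varsigma+\beta,\qquad\varsigma(0)=0,\qquad G(a_1,a_2):=\int_0^1g'\big(a_2+\tau(a_1-a_2)\big)\,d\tau .
\]
The function $G$ is continuous, and $G(\cdot,1)<0$ on $[-\frac12,1]$. Since $\Theta(Y)\to1$, there is a constant $Y_0$ such that $G(\alpha,\Theta)\le-1/C$ for $Y\ge Y_0$. Variation of constants gives
\[
|\varsigma(Y)|\le C\int_0^Ye^{-(Y-Y')/C}|\beta(Y')|\,dY'\qquad\text{for }0\le Y\in Z .
\]
The case $Y\le0$ is symmetric. By Young's convolution inequality, $\|\varsigma\|_{L^2(Z)}^2\le CF(s)$.

It remains to compare $y_*$ with $h(s)=h_0(s)$. We have
\[
\frac{h(s)-y_*}\eps=\int_Z\big(1_{\{Y>0\}}-\theta(\Theta)\big)\,dY+\int_Z\big(\theta(\Theta)-\theta(\alpha)\big)\,dY .
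\]
The first integrand is odd and decays exponentially, so its integral is $O(\eps)$. The second integrand is bounded by $C(\Theta'|\varsigma|+\varsigma^2)$. Hence $|h(s)-y_*|/\eps\le C(\eps+\sqrt{F(s)})$. Since $\Theta'\in L^2(\R)$, we conclude that $\int|\varphi-\varphi_*|^2\,dy\le C\eps(F(s)+\eps^2)$. Integration over $s$ gives \eqref{profile}.
\end{proof}

\subsection{The Stretching Term}

\begin{lemma}\label{lem_stretch}
Assume \eqref{apriori}. Then $|I_6|\le C\ell^2+C\sqrt\eps\,\|\mu\|_2\le C\ell(\ell+\Nc)$.
\end{lemma}

\begin{proof}
Let $h,\mathcal B,\varphi_*$ be as in Lemma~\ref{lem_graph}. We regard $h$ as a function of $x$ that does not depend on $y$. We write $g'=g'(\varphi)$, $g_*=g(\varphi_*)$ and $g_*'=g'(\varphi_*)$. All integrals in $x$ are over $\Gamma_t(2\delta)$.

\emph{Step 1: The test function.} Following \cite{AFM}, we subtract from $\omega$ its value on the graph and set
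\[
\eta(s,y):=\zeta(y)\big(\omega(s,y)-\omega(s,h(s))\big),\qquad\phi:=\eta\,\partial_y\varphi_*=\frac1\eps\eta g_* .
\]
These functions are Lipschitz continuous and compactly supported in $\Gamma_t(2\delta)$. Let $\kappa_1:=\kappa+|h|+|\nabla_sh|$, so that $\kappa_1\le C$ and $\|\kappa_1\|_2\le C\ell$. By \eqref{omega}, applied to difference quotients, the function $s\mapsto\omega(s,h(s))$ and its gradient are bounded a.e.\ by $C\kappa_1$. Hence
\begin{equation}\label{eta_est}
|\eta|\le C|y-h|,\qquad|\nabla(\zeta\omega)|\le C,\qquad|\nabla\eta-\nabla(\zeta\omega)|\le C\kappa_1 .
\end{equation}
Since $\Theta'$ decays exponentially, there is a constant $C_0$ such that
\begin{equation}\label{phi_est}
g_*+|\phi|\le CP,\qquad P:=e^{-|y-h|/(C_0\eps)} .
\end{equation}
In particular $\|\phi\|_\infty\le C$ and $\|\phi\|_1+\|\phi\|_2^2\le C\eps$.

By mollification $\phi$ is admissible in \eqref{weak_mu}. We have $|\partial_\varphi f|\le C+C\rho^\gamma1_{\{\rho>K\}}$ and $\Dc\le\ell^2$. Therefore
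\[
L:=\int\eps\nabla\varphi\cdot\nabla\phi+\frac1\eps gg'\phi\,dx
\]
satisfies
\begin{equation}\label{L_est}
|L|\le\|\mu\|_2\|\phi\|_2+C\|\phi\|_1+C\ell^2\|\phi\|_\infty\le C\sqrt\eps\,\|\mu\|_2+C\ell^2 .
\end{equation}

\emph{Step 2: Comparison of $L$ with $-I_6$.} We insert $\eps\nabla\varphi=g\no+\qe_0$ and integrate the term $g\,\no\cdot\nabla\phi$ by parts. Since $\eps\,\no\cdot\nabla g=g'(g+\qe_0\cdot\no)$, the terms with $gg'$ cancel, and
\[
L=\int\qe_0\cdot\Big(\nabla\phi-\frac1\eps g'\phi\,\no\Big)-\int g\phi\Div\no .
\]
Moreover, $\eps\nabla\phi=g_*\nabla\eta+g_*'\phi(\no-\nabla h)$. Thus
\begin{equation}\label{L_id}
L=\frac1\eps\int g\,\qe_0\cdot\nabla(\zeta\omega)+\frac1\eps\int\qe_0\cdot\mathbf X-\int g\phi\Div\no,
\end{equation}
where
\[
\mathbf X:=(g_*-g)\nabla(\zeta\omega)+g_*\big(\nabla\eta-\nabla(\zeta\omega)\big)+(g_*'-g')\phi\,\no-g_*'\phi\nabla h .
\]
By \eqref{eta_est} and \eqref{phi_est} we have both
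\[
|\mathbf X|\le C|\varphi-\varphi_*|+C\kappa_1P\qquad\text{and}\qquad|\mathbf X|\le C(g+P).
\]
We use the first bound for $s\notin\mathcal B$ and the second for $s\in\mathcal B$. With \eqref{profile}, \eqref{co_line} and \eqref{h_est} this gives
\[
\|\mathbf X\|_2^2\le C\eps\ell^2+C\eps\|\kappa_1\|_2^2+C\eps\int_{\mathcal B}(1+F)\,ds\le C\eps\ell^2 .
\]
Since also $\|\qe_0\|_2^2\le C\eps\ell^2$, the second term in \eqref{L_id} is $O(\ell^2)$. The third term is $O(\eps)$. The first term differs from $-I_6$ by $O(\ell^2)$, because $\eps^{-1}g|\qe-\qe_0|=\eps^{-1}(1-\zeta)g^2\le2\ef$. Hence $|I_6|\le|L|+C\ell^2$. The lemma follows from \eqref{L_est} and $\sqrt\eps\,\|\mu\|_2\le\eps m^{-1/2}\Nc\le\ell\Nc$.
\end{proof}

\section{Evolution of the Bulk Error}\label{sec_bulk}

\begin{lemma}[\textbf{Bulk Error Identity}]\label{lem_bulk}
We have
\begin{equation}\label{bulk}
\frac d{dt}E_{\rm bulk}=\int_\Omega(\chi-c)\big(\vartheta'\omega+\vartheta\Div\Ue+\Div(\vartheta\ze)\big)-\int_\Omega\vartheta\dot c .
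\end{equation}
At a.e.\ time at which \eqref{apriori} holds, the right-hand side is at most $C\ell(\ell+\Nc)$.
\end{lemma}

\begin{proof}
Since $\vartheta=0$ on $\Gamma_t$, we have $\frac d{dt}\int\chi\vartheta=\int\chi\,\partial_t\vartheta$ and $\int\chi\Div(\vartheta\ve)=0$. On the other hand,
\[
\frac d{dt}\int_\Omega c\vartheta=\int_\Omega c\big(\partial_t\vartheta+\Div(\vartheta\ve)\big)+\vartheta\dot c\,dx .
\]
Subtracting these identities and inserting $\ve=\Ue+\ze$ gives \eqref{bulk}.

Now assume \eqref{apriori}. By Lemma~\ref{lem_U} and \eqref{co_z}, the first integral is at most
\[
C\int_\Omega|y||c-\chi|+C\|A\|_2\|\kappa\|_2+C\ell\Nc\le C\ell(\ell+\Nc).
\]
For the second one we use
\begin{equation}\label{cdot}
\|\dot c\|_1\le C\frac m\eps\|g\|_2\|\mu\|_2\le C\sqrt m\,\Nc\le C\ell\Nc ,
\end{equation}
which follows from \eqref{co_glob}.
\end{proof}

\section{Proof of Theorem~\ref{th_stab} (Stability Estimate)}\label{sec_proof}

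By Lemmas~\ref{lem_id} and~\ref{lem_bulk}, each $\Ec_\ell$ agrees a.e.\ with an absolutely continuous function whose value at $t=0$ is given by the initial data. We work with this representative. It is nonnegative, and Lemma~\ref{lem_equiv} and continuity give
\begin{equation}\label{switch}
\Ec_{\ell'}(t)\le C_1^2\,\Ec_\ell(t)\qquad\text{for all }t\in[0,T_0]\text{ and }\ell,\ell'\in(0,\ell_*].
\end{equation}

\emph{Step 1: A differential inequality.} Assume \eqref{apriori}. We show that each $I_j$ is bounded by $C\ell(\ell+\Nc)$. For $I_0$ this follows from $\|\nabla\Ue\|_\infty\le C$.

For $I_1$ we note that \eqref{co_rho} and $\int\rho|\ze|^2\le2\ell^2$ imply, for any bounded function $\phi$,
\begin{equation}\label{rho_weight}
\int_{\{\rho>K\}}\rho|\ze|\le C\ell^2,\qquad\int_\Omega\rho|\phi|^2\le K\|\phi\|_2^2+C\ell^2\|\phi\|_\infty^2\le C\|\phi\|_{(\ell)}^2 .
\end{equation}
The first integral in $I_1$ is $O(\ell^2)$. In the second one we write
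\[
D_t\Ue-\sum_\pm c^\pm\mathbf a^\pm=\Big(D_t\Ue-\sum_\pm\chi^\pm\mathbf a^\pm\Big)+(\chi-c)\jump{\mathbf a}.
\]
By \eqref{U_time} and \eqref{rho_weight}, the bracket contributes at most $C\ell(\ell+\Nc)$. The remaining parts of $I_1$ are bounded by
\[
C\int_\Omega|c-\chi||\ze|+C\sum_\pm\int_\Omega c^\pm|\hat\rho-r^\pm||\ze|+C\int_{\{\rho>K\}}\rho|\ze|\le C\ell(\ell+\Nc),
\]
where we used \eqref{co_z}, \eqref{co_rho} and \eqref{rho_weight}.

The first two terms of $I_2$ are controlled by \eqref{co_rho}, \eqref{U_grad} and the Cauchy-Schwarz inequality. In the third one, $|\hat\rho-\rho b'(\rho)|\le C1_{\{\rho>K\}}$ and $|\Div\ve|\le C+C|\nabla\ze|$. Since $\{\rho>K\}$ has measure at most $C\ell^2$, this term obeys the required bound too.

The term $I_3$ is controlled by \eqref{U_grad} and Lemma~\ref{lem_M}. For $I_4$ we use \eqref{cdot} and the boundedness of $\hat\rho$. By \eqref{omega}, $|\zeta'|\le C|y|$, \eqref{co_pt} and \eqref{co_line},
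\[
|I_5|\le C\int_\Omega\ef+C\int_{\Gamma_t(2\delta)}(y^2+\kappa^2)e_\eps\le C\ell^2+C\int_{\Gamma_0}\kappa^2(1+F)\le C\ell^2 .
\]
Finally, $I_6$ was estimated in Lemma~\ref{lem_stretch}.

Let $\nu:=\min\{\nu^+,\nu^-\}$, and let $\mathbf D$ be the trace-free symmetric part of $\nabla\ze$. Since $\ze\in H_0^1(\Omega)^d$,
\[
\int_\Omega\Se(\varphi,\nabla\ze):\nabla\ze\ge2\nu\|\mathbf D\|_2^2=\nu\|\nabla\ze\|_2^2+\nu\big(1-\tfrac2d\big)\|\Div\ze\|_2^2\ge\nu\|\nabla\ze\|_2^2 .
\]
We add \eqref{id} and \eqref{bulk} and apply Young's inequality. This gives a constant $C_2$, independent of $\ell$, such that
\begin{equation}\label{ode}
\frac d{dt}\Ec_\ell+\frac1{C_2}\Nc^2\le C_2\ell^2\qquad\text{at a.e.\ time at which \eqref{apriori} holds.}
\end{equation}

\emph{Step 2: Iteration.} Choose $0=t_0<t_1<\dots<t_N=T_0$ with $t_{i+1}-t_i\le1/(4C_2)$, where $N$ depends only on $C_2$ and $T_0$. Set
\[
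\ell_i^2:=2C_1(2C_1^2)^iR .
\]
We take $R_*$ so small that $\ell_N\le\ell_*$. All $\ell_i$ satisfy the second condition in \eqref{apriori}, and $\Ec_{\ell_0}(0)\le\ell_0^2/2$.

Suppose that $\Ec_{\ell_i}(t_i)\le\ell_i^2/2$. As long as $\Ec_{\ell_i}\le\ell_i^2$ and $t\le t_{i+1}$, inequality \eqref{ode} yields $\Ec_{\ell_i}(t)\le\frac34\ell_i^2$. By continuity this bound holds on all of $[t_i,t_{i+1}]$. Then \eqref{switch} gives $\Ec_{\ell_{i+1}}(t_{i+1})\le C_1^2\ell_i^2=\ell_{i+1}^2/2$.

By induction, \eqref{apriori} holds with $\ell=\ell_i$ on $[t_i,t_{i+1}]$ for every $i<N$. Hence $\Ec\le C_1\ell_N^2\le CR$ a.e.\ on $(0,T_0)$. Integration of \eqref{ode} gives $\int_{t_i}^{t_{i+1}}\Nc^2\,dt\le C\ell_i^2$. Together with \eqref{U_grad} and $\nabla\ve-\nabla\ue^\pm=\nabla\ze+\nabla\Ue-\nabla\ue^\pm$, this proves \eqref{stab}.\qed

\section{Existence for the Diffuse Interface Model}\label{sec_ex}

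\begin{theorem}\label{th_ex}
Let $\gamma\ge2$ and $\eps,m,T_0>0$. For all initial data as in Definition~\ref{def_sol} there is a dissipative weak solution of \eqref{NSAC} on $[0,T_0]$. The constant $C_D$ depends only on $d$, $g$ and $f^\pm$.
\end{theorem}

\begin{proof}
We use the usual Galerkin scheme for the velocity, cf.\ \cite[Chapter~7]{Feireisl}. Since we do not need strong convergence of the density, no artificial viscosity or pressure is required.

\emph{Step 1: Approximate solutions.} Choose smooth data $\rho_{0,N}>0$, $\ve_{0,N}\in C_c^\infty(\Omega)^d$ and $\varphi_{0,N}$ with values in $[-1,1]$ such that
\[
\rho_{0,N}\to\rho_0\ \text{in }L^\gamma,\qquad\sqrt{\rho_{0,N}}\,\ve_{0,N}\to\sqrt{\rho_0}\,\ve_0\ \text{in }L^2,\qquad\varphi_{0,N}\to\varphi_0\ \text{in }H^1 .
\]
Let $X_N\ni\ve_{0,N}$ be increasing finite-dimensional subspaces of $C_c^\infty(\Omega)^d$ whose union is dense in $C_c^1(\Omega)^d$ with respect to the $C^1$-norm.

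Given $\ve\in C([0,T];X_N)$, we solve \eqref{NSAC1} by characteristics. The solution $\rho$ is bounded above and below by positive constants that depend only on $\rho_{0,N}$ and $\int_0^T\|\Div\ve\|_\infty$. Then \eqref{NSAC3}--\eqref{NSAC4} is a semilinear parabolic Neumann problem for $\varphi$. The constants $\pm1$ solve it, since $W'(\pm1)=\theta'(\pm1)=0$. By the comparison principle it has a unique solution $\varphi\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ with $|\varphi|\le1$.

On bounded sets, the maps $\ve\mapsto\rho\in C([0,T];C(\overline\Omega))$ and $\ve\mapsto\varphi\in C([0,T];H^1)$ are bounded and Lipschitz continuous. The Lipschitz constant of the first map is $O(T)$. We test \eqref{NSAC2} with $X_N$, integrate in time and invert the mass matrix associated with $\rho(t)$. For small $T$ the resulting fixed point problem for $\ve$ is solved by the contraction principle. Testing with $\ve$ and $\mu$ shows that the solution $(\rho_N,\ve_N,\varphi_N)$ satisfies \eqref{def_D} with $\Dc=0$. This bounds $\ve_N$ in $L^2(0,T;X_N)$. Hence $\rho_N$ is bounded from below, and so $\ve_N$ is bounded in $L^\infty(0,T;X_N)$. The solution therefore extends to $[0,T_0]$.

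\emph{Step 2: Compactness.} Since $f\ge\rho^\gamma/C-C$, the energy identity bounds the approximate solutions, uniformly in $N$, in all the spaces of Definition~\ref{def_sol}. Along a subsequence,
\begin{gather*}
\ve_N\rightharpoonup\ve\ \text{in }L^2(0,T_0;H_0^1),\qquad\mu_N\rightharpoonup\mu\ \text{in }L^2(0,T_0;L^2),\\
\varphi_N\to\varphi\ \text{in }C([0,T_0];L^2),\ \text{a.e., and weakly-$*$ in }L^\infty(0,T_0;H^1).
\end{gather*}
By the equations and the Arzel\`a-Ascoli theorem, $\rho_N$ converges to some $\rho$ in $C_w([0,T_0];L^\gamma)$, and $\rho_N\ve_N$ converges in $C_w([0,T_0];L^{2\gamma/(\gamma+1)})$. Both Lebesgue spaces embed compactly into $H^{-1}$, because $2\gamma/(\gamma+1)\ge\frac43>\frac65$. Hence $\rho_N\ve_N\to\rho\ve$ and $\rho_N\ve_N\otimes\ve_N\to\rho\ve\otimes\ve$ in distributions. The latter convergence also holds weakly in $L^2(0,T_0;L^{12/11})$.

These convergences allow us to pass to the limit in \eqref{NSAC1} and in the viscous stress. They also suffice for \eqref{NSAC3}, since $\ve_N\cdot\nabla\varphi_N=\Div(\varphi_N\ve_N)-\varphi_N\Div\ve_N$. By the theorem of DiPerna and Lions \cite{DL}, a distributional solution $\rho\in L^2_tL^2_x$ of the continuity equation with $\ve\in L^2_tH^1_x$ is renormalized. We apply it after extending $(\rho,\ve)$ by zero outside $\Omega$ and by $(\rho_0,0)$ to negative times. This gives \eqref{weak_cont}.

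\emph{Step 3: The defects.} Let $\Psi$ be one of the functions $f$, $p$, $\partial_\varphi f$, and write
\[
\Psi(\rho_N,\varphi_N)=\Psi(\rho,\varphi_N)+\partial_\rho\Psi(\rho,\varphi_N)(\rho_N-\rho)+\Psi^{\rm rem}_N .
\]
By dominated convergence, the first term converges in $L^1$ to $\Psi(\rho,\varphi)$, and $\partial_\rho\Psi(\rho,\varphi_N)$ converges strongly in $L^{\gamma/(\gamma-1)}$. So the second term tends to zero weakly in $L^1$. By \eqref{ass_f} we have $|\partial_\rho^2\Psi|\le C\partial_\rho^2f$, and therefore $|\Psi_N^{\rm rem}|\le Cf_N^{\rm rem}$.

In the same way, $\nabla\varphi_N\otimes\nabla\varphi_N$ is the sum of $\nabla\varphi\otimes\nabla\varphi$, a term that tends to zero weakly, and $\nabla(\varphi_N-\varphi)\otimes\nabla(\varphi_N-\varphi)$. Hence the remainders in \eqref{NSAC2} and \eqref{NSAC4} are together bounded by $C_D\mathfrak d_N$, where
\[
\mathfrak d_N:=f_N^{\rm rem}+\frac\eps2|\nabla(\varphi_N-\varphi)|^2\ge0
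\]
and $C_D$ depends only on $d$, $g$ and $f^\pm$.

The sequence $\mathfrak d_N$ is bounded in $L^\infty(0,T_0;L^1)$. Along a subsequence, $\mathfrak d_N$ and the two remainders converge weakly-$*$ to families of measures $\mathfrak d_t$, $\mathcal R_t$ and $\mathcal G_t$ on $\overline\Omega$, with $|\mathcal R_t|+|\mathcal G_t|\le C_D\mathfrak d_t$. This yields \eqref{weak_mom} and \eqref{weak_mu}. Finally, we multiply the energy identity by a nonnegative function of time and let $N\to\infty$. The dissipation is lower semicontinuous, because its coefficients converge boundedly a.e. We obtain $\mathfrak d_t(\overline\Omega)\le\Dc(t)$ for a.e.\ $t$. This proves \eqref{def_D} and the bound on the defects.
\end{proof}

\end{document}
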